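\documentclass{amsart}
\usepackage{amssymb}

\newcommand\CI{\mathcal{C}^\infty}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\ev{\lambda}
\newcommand\vt{\vartheta}
\newcommand\bbR{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\Cv{\operatorname{Cv}}
\newcommand\Hess{\operatorname{Hess}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Div{\operatorname{div}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand\intro{%
\renewcommand{\theequation}{I.\arabic{equation}}%
\renewcommand{\thelemma}{I.\arabic{lemma}}}
\newcommand\paperbody{%
\renewcommand{\theequation}{\thesection.\arabic{equation}}%
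\renewcommand{\thelemma}{\thesection.\arabic{lemma}}}

\begin{document}
\title[Embedded eigenvalues for potentials of order zero]
{Absence of embedded eigenvalues for potentials of order zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P25, 35J10, 35B60, 81U40}
\keywords{scattering metrics, degree zero potentials, embedded eigenvalues,
Rellich's theorem, Agmon metric, Carleman estimates}

\begin{abstract}
Schr\"odinger operators are considered on asymptotically conic manifolds,
with a potential whose limit $V_0$ at infinity depends on the direction. The
continuous spectrum begins at $\min V_0,$ but eigenvalues had been excluded
only above $\max V_0.$ It is shown that one open cone of classically allowed
directions, however narrow, suffices to exclude them. If the metric is conic
and the potential is bounded and homogeneous near infinity, the spectrum
above $\min V_0$ is purely absolutely continuous, thresholds included. For
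general scattering metrics and symbolic potentials there is no embedded
eigenvalue at a non-critical energy; this is proved for every $V_0$ in
dimensions two and three, and for Morse, Morse--Bott or analytic $V_0$ in all
dimensions. The same argument shows that Agmon's bound is sharp, in every
direction, for every eigenfunction below the continuous spectrum. As an
application, the scattering matrix at one energy is shown to determine
compactly supported perturbations.
\end{abstract}

\maketitle

\intro
\section*{Introduction}

The study of operators $P=\Delta+V$ in which the potential has a limit $V_0$
at infinity depending on the direction goes back to Herbst \cite{Herbst}. It
was continued by Agmon, Cruz-Sampedro and Herbst \cite{ACH}, by Herbst and
Skibsted \cite{HS1,HS2} and, for scattering metrics, by Hassell, Melrose and
Vasy \cite{HMV1,HMV2}, who parameterized the generalized eigenfunctions and
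proved asymptotic completeness when $V_0$ is Morse. One basic part of the
theory of decaying potentials has had no counterpart in this work, namely the
theorem of Rellich \cite{Rellich} and Kato \cite{Kato} that no eigenvalue is
embedded in the continuous spectrum. Here the continuous spectrum begins at
$\min V_0,$ whereas eigenvalues are excluded in \cite{HMV1} only above
$\max V_0.$ In between lie the energies at which there are both allowed and
forbidden directions. There the eigenvalues are known to be discrete away
from the critical values of $V_0,$ and the theory has had to be set up modulo
possible $L^2$ eigenfunctions.

There are reasons to expect such eigenfunctions. The allowed directions may
form a very narrow cone, lying behind a very high barrier, and in a narrow
cone the Helmholtz equation has many exponentially decreasing solutions.
Also, the critical values of $V_0$ act like the thresholds of a many-body
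problem, and many-body Hamiltonians can have embedded eigenvalues below their
highest threshold.

In this paper we show that Rellich's theorem nevertheless holds down to the
bottom of the continuous spectrum. The mechanism is global, and can be seen
in a formal computation. Suppose that an eigenfunction behaves like
$e^{-\Phi+iS},$ with $\Phi>0$ and $S$ smooth and homogeneous of degree one.
Then
\begin{equation}
\nabla\Phi\cdot\nabla S=0,\qquad |\nabla\Phi|^2-|\nabla S|^2=V_0-\ev.
\label{eq:formal}
\end{equation}
So $S$ is constant on the gradient curves of $\Phi.$ These all issue from the
origin, hence $S=0.$ The second equation then forces $V_0>\ev$ in every
direction. An actual eigenfunction is not known to have this form, and we
give two substitutes for it, one by analytic continuation and one by a
maximum principle.

\

We now state the results precisely. Let $X$ be a compact connected manifold
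of dimension $n\ge2$ with boundary $Y$ and boundary defining function $x.$ To
simplify the statements we take $Y$ connected. Let
\begin{equation}
g=\frac{dx^2}{x^4}+\frac h{x^2}
\label{eq:metric}
\end{equation}
be a scattering metric, so $h$ is a smooth symmetric 2-cotensor which
restricts to a metric $h_0$ on $Y.$ We set $r=1/x$ and identify a collar
neighbourhood of the boundary with $\{r>R\}\times Y,$ where $R\ge1.$ There
$g$ differs by a symbol of order $-1$ from the conic metric
$g_0=dr^2+r^2h_0.$ The Laplacian $\Delta$ of $g$ is taken to be non-negative,
$V$ is real, and $R(\ev)=(P-\ev)^{-1}.$ The main example is $\bbR^n,$
radially compactified.

The first result concerns potentials which are homogeneous near infinity, and
needs no regularity. For $V_0\in L^\infty(Y)$ put
\begin{equation}
\kappa=\inf\{\ev;\ V_0\le\ev\text{ a.e.\ on some non-empty open subset of }Y\}.
\label{eq:kappa}
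\end{equation}
If $V_0$ is continuous then $\kappa=\min V_0.$

\begin{thm}[Homogeneous potentials]\label{thm:hom}
Suppose that $V$ is bounded and that $g=g_0$ and $V=V_0(y)$ in $r>R.$ Then
for $\chi\in\CI_c(X^\circ)$ and compact $I\subset(\kappa,\infty)$
\begin{equation}
\sup\{\|\chi R(\ev+it)\chi\|;\ \ev\in I,\ 0<|t|\le1\}<\infty,
\label{eq:lap}
\end{equation}
and the spectrum of $P$ in $(\kappa,\infty)$ is purely absolutely continuous.
For $\ev>\kappa,$ every square-integrable solution of $(P-\ev)u=0$ in $r>R$
vanishes.
\end{thm}

Next let $V\in\CI(X),$ which on $\bbR^n$ means that $V$ is a classical symbol
of order zero. Let $V_0=V|_Y$ and let $\Cv(V)$ be its set of critical values.
We call $y_0\in Y$ a \emph{\L ojasiewicz point} if, for some
$\theta\in[\frac12,1),$
\begin{equation}
|V_0-V_0(y_0)|^\theta\le C|dV_0|\quad\text{near }y_0.
\label{eq:loj}
\end{equation}
We say that $V_0$ is \emph{tame} if each compact connected set of critical
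points, not reduced to a point, either contains a \L ojasiewicz point or has
non-negative Hessian $V_0''$ at all its points. Morse, Morse--Bott and
real-analytic functions are tame, and when $n\le3$ so is every smooth
function (Lemma~\ref{lem:tame}).

\begin{thm}[Symbolic potentials]\label{thm:sym}
Let $g$ be any scattering metric and let $V\in\CI(X)$ with $V_0$ tame. If
$\ev>\kappa$ and $\ev\notin\Cv(V),$ then every square-integrable solution of
$(P-\ev)u=0$ in $r>R$ vanishes. In particular $P$ has no eigenvalue in
$(\kappa,\infty)\setminus\Cv(V).$
\end{thm}

Thus the spaces $E_{\operatorname{pp}}(\ev),$ which are carried through
\cite{HMV1,HMV2}, are trivial at all the energies in the continuous spectrum
treated there. The proof identifies the rate of decay of a solution in each
direction, so it also has a consequence below the continuous spectrum. For
$\ev<\kappa$ let $r\,a_\ev(y)$ be the distance from $(r,y)$ to the tip of the
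cone $(0,\infty)\times Y$ in the Agmon metric $(V_0-\ev)g_0.$

\begin{thm}[Exact decay]\label{thm:decay}
Let $g$ and $V$ be as in Theorem~\ref{thm:sym}, let $\ev<\kappa$ and let
$u\ne0$ be a square-integrable solution of $(P-\ev)u=0$ in $r>R.$ Then for
every non-empty open $U\subset Y$
\begin{equation}
\sup\{\alpha;\ e^{\alpha r}u\in L^2(\{r>R\}\times U)\}=\inf_Ua_\ev.
\label{eq:exact}
\end{equation}
\end{thm}

As in the classical case, Rellich's theorem allows one to pass from
scattering data to local data. Let $S(\ev)$ be the scattering matrix of
\cite[\S3]{HMV1}, whose definition is recalled in \S\ref{sec:inverse}.

\begin{cor}[Inverse scattering at fixed energy]\label{cor:inverse}
Let $V_1,V_2$ be real classical symbols of order zero on $\bbR^n$ which agree
outside a compact set, and suppose that $V_0$ is Morse. If
$S_1(\ev)=S_2(\ev)$ for one $\ev>\kappa,$ $\ev\notin\Cv(V),$ then $V_1=V_2.$
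\end{cor}

This applies even just above $\kappa,$ where waves can enter and leave only
through a narrow cone.

For a potential which is homogeneous on all of $\bbR^n\setminus0,$ absolute
continuity was proved in \cite{Herbst}. The commutator with the generator of
dilations is then positive, a property destroyed by a general compactly
supported perturbation. Rellich theorems in sectors of opening greater than
$\pi,$ and for certain junctions of stratified media, are given in
\cite{BFHT,ABFH}. Our proof of Theorem~\ref{thm:hom} takes from Balslev
\cite{Balslev} and Simon \cite{Simon} the idea of rotating $r$ to the
imaginary axis and using Carlson's theorem. Their hypotheses fail here, since
$\ev$ may stay in the essential spectrum of the rotated operator. The
inequality `$\ge$' in \eqref{eq:exact} is Agmon's estimate \cite{Agmon}.
Matching lower bounds were obtained for many-body ground states, using
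positivity, by Carmona and Simon \cite{CS}, and for all eigenfunctions of
decaying potentials by Herbst and Skibsted \cite{HS3}. Toth and Wu \cite{TW}
use Carleman estimates for semiclassical lower bounds under additional
hypotheses on the eigenfunctions.

For Theorem~\ref{thm:sym} we start from the method of Froese and Herbst
\cite{FH}. That method sees only the slowest rate of decay, and it can stop
at any critical value above $\ev.$ To go further we consider the rates in all
directions at once. They define a function $\Phi,$ which a priori is only
lower semicontinuous and may be infinite. Carleman's estimate says that
$\Phi$ is a supersolution of a degenerate second order equation, in the
viscosity sense \cite{CIL}. The main work is to deduce, from this one-sided
information and homogeneity, that $|\nabla\Phi|^2=V_0-\ev.$ Two questions are
not settled here for symbolic potentials: whether a critical value above
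$\kappa$ can be an eigenvalue, and whether tameness is needed when $n\ge4.$

The geodesics of the Agmon metric are discussed in \S\ref{sec:classical}.
Theorem~\ref{thm:hom} is proved in \S\ref{sec:hom}, which is independent of
the rest. Isotropic bounds are obtained in \S\ref{sec:exp} and the function
$\Phi$ is introduced in \S\ref{sec:profile}. A comparison principle for it is
proved in \S\ref{sec:comparison} and applied to two explicit weights in
\S\ref{sec:weights}. Theorems~\ref{thm:sym} and \ref{thm:decay} follow in
\S\ref{sec:eikonal}, and the last section treats the inverse problem.

\paperbody
\section{Classical problem}\label{sec:classical}

Throughout we write $W=V_0-\ev$ and regard it also as a function on the cone
$\cC=(0,\infty)\times Y,$ with metric $g_0.$ The gradient and Hessian of $W$
on $(Y,h_0)$ are denoted $\nabla_YW$ and $W''.$ Except in \S\ref{sec:hom},
$V$ is smooth and $\ev$ is real.

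\begin{lemma}\label{lem:tame}
The function $V_0$ is tame if its critical set is totally disconnected, if it
is Morse--Bott, if it is real-analytic, or if $n\le3.$
\end{lemma}

\begin{proof}
In the first case the condition is void. Inequality \eqref{eq:loj} holds with
$\theta=\frac12$ at a Morse--Bott point, and for analytic functions it is the
theorem of \L ojasiewicz \cite{Loj}. Let $L$ be a compact connected set of
critical points which is not a point. If $n=2$ then $L$ contains an arc, on
which $V_0$ is constant. If $n=3$ and $V_0''\ne0$ at some $y_0\in L,$ choose
coordinates with $\pa_2^2V_0(y_0)\ne0.$ The critical points near $y_0$ lie on
the smooth curve $\pa_2V_0=0.$ Each neighbourhood of $y_0$ contains a
connected subset of $L$ which is not a point, so $L$ contains an arc of this
curve. At an interior point of that arc $V_0$ is Morse--Bott.
\end{proof}

The geodesics of the Agmon metric $Wg_0$ on $\{W>0\}\subset\cC$ are the
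projections of the null bicharacteristics of $|\eta|^2-W.$ Write
$\eta=\nu\,dr+r\mu,$ with $\mu\in T^*Y\simeq TY.$ In a suitable parameter $t$
the equations are
\begin{equation}
\dot r=r\nu,\quad \dot y=\mu,\quad \dot\nu=|\mu|^2,\quad
\dot\mu=\tfrac12\nabla_YW-\nu\mu,\qquad \nu^2+|\mu|^2=W,
\label{eq:flow}
\end{equation}
where $\dot\mu$ is the covariant derivative. By a \emph{backward ray} we mean
a solution on $(-\infty,0]$ with $\inf\nu>0.$ As $t\to-\infty,$ $\nu$
decreases to a limit $\nu_\infty>0.$ Any limit of time translates of
$(y,\nu,\mu)$ has $\nu$ constant, so it has $\mu=0$ and $\nabla_YW=0.$ Hence
$\mu\to0,$ and the \emph{limit set} of $y(t)$ is a compact connected set of
critical points on which $W=\nu_\infty^2.$

The next result is the only place where tameness is used. The convergence
argument in its proof is the usual one for damped gradient systems; see
\cite{HJ}.

\begin{prop}\label{prop:generic}
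If $V_0$ is tame then, for almost every $y_0\in Y,$ each backward ray with
$y(0)=y_0$ has $W''\ge0$ on its limit set.
\end{prop}

\begin{proof}
Suppose first that the limit set contains a \L ojasiewicz point $\omega.$ For
small $\delta>0$ the function $E=\nu-\nu_\infty+\delta\mu\cdot\nabla_YW$
satisfies
\[
\dot E\ge c(|\mu|^2+|\nabla_YW|^2),\qquad
0\le E\le C(|W-W(\omega)|+|\mu|^2+|\nabla_YW|^2),
\]
and $E\to0$ as $t\to-\infty.$ Unless $y$ is constant, $E>0$ and
\eqref{eq:loj} gives $\frac d{dt}E^{1-\theta}\ge c|\dot y|$ while $y$ is near
$\omega.$ So once $y$ is close to $\omega$ and $E$ is small, the remaining
length of the curve is small. Hence $y(t)\to\omega.$

By tameness, a ray for which the conclusion fails therefore converges to a
critical point at which $W''$ has a negative eigenvalue. In the variables
$(y,\mu),$ with $\nu=(W-|\mu|^2)^{1/2},$ the linearization of \eqref{eq:flow}
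there is $\ddot w+\nu\dot w=\frac12W''w.$ Each eigenvalue of $W''$
contributes at most one exponent with non-negative real part, and a negative
eigenvalue contributes none. By the center-unstable manifold theorem
\cite[Theorem~III.7]{Shub}, the rest point has a neighbourhood such that all
orbits staying in it for $t\le0$ lie in a $C^1$ submanifold of dimension at
most $n-2.$ Countably many such neighbourhoods cover the rest points in
question. The exceptional rays thus lie in the images of countably many such
submanifolds under the flow for integer times. Their projections to $Y$ have
measure zero, since $\dim Y=n-1.$
\end{proof}

\section{Homogeneous potentials}\label{sec:hom}

In this section the hypotheses of Theorem~\ref{thm:hom} are in force and
$\ev$ may be complex. An \emph{exterior solution} is a function
$u\in H^2_{\operatorname{loc}}$ with $(\Delta+W)u=0$ in $r>R.$ We begin by
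continuing it in $r$ along circles, on which the equation is hyperbolic.

\begin{lemma}\label{lem:cont}
An exterior solution extends to a holomorphic function of $\log r$ in
$\Re\log r>\log R,$ with values in $H^2(Y).$ The function
$u_\vt(r,y)=u(re^{i\vt},y)$ satisfies $(\Delta+e^{2i\vt}W)u_\vt=0.$ If
$N(r,\vt)^2=\int_Y(|u_\vt|^2+|\nabla u_\vt|^2)(r,y)\,dh_0$ then
\begin{equation}
N(r,\vt)\le e^{Cr|\vt-\vt'|}N(r,\vt'),\qquad C=1+\|W\|_\infty.
\label{eq:energy}
\end{equation}
\end{lemma}

\begin{proof}
With $s=\log r$ the equation is $u_{ss}+(n-2)u_s=\Delta_Yu+e^{2s}Wu.$ The
coefficients are smooth in $s,$ so by elliptic regularity $u$ is smooth in
$s$ with values in $H^2(Y).$ For each $s$ solve the wave equation
\begin{equation}
w_{\vt\vt}+i(n-2)w_\vt+\Delta_Yw+e^{2(s+i\vt)}Ww=0,\qquad
(w,w_\vt)|_{\vt=0}=(u,iu_s).
\label{eq:wave}
\end{equation}
Then $w_\vt-iw_s$ solves the same equation with zero data, so it vanishes.
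Thus $w$ is holomorphic in $s+i\vt,$ and by the equation it is holomorphic
into $H^2(Y).$ The energy $\|w_\vt\|^2+\|\nabla_Yw\|^2+r^2\|w\|^2=r^2N^2$ has
$\vt$-derivative $2r^2\Re\langle(1-e^{2i\vt}W)w,w_\vt\rangle,$ which gives
\eqref{eq:energy}.
\end{proof}

Put $R_1=R+1$ and
\[
\tau(\vt)=\inf\Big\{\alpha;\ \int_{R_1}^\infty e^{-2\alpha r}N(r,\vt)^2\,dr
<\infty\Big\}.
\]
By \eqref{eq:energy},
\begin{equation}
\tau(\vt)\le\tau(\vt')+C|\vt-\vt'|.
\label{eq:tau}
\end{equation}

\begin{Def}
An exterior solution is \emph{outgoing} ($+$) or \emph{incoming} ($-$) if
\begin{equation}
\sin2\vt\int_{r>R_1}|\nabla u_{\pm\vt}|^2\le R_1^{n-1}N(R_1,\pm\vt)^2,\qquad
0<\vt<\pi/2.
\label{eq:out}
\end{equation}
\end{Def}

\begin{lemma}\label{lem:out}
\textup{(i)} If $\Im\ev>0$ then a square-integrable exterior solution is
outgoing.

\textup{(ii)} Let $u_j$ be outgoing solutions at energies $\ev_j\to\ev,$
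bounded in $L^2(R<r<R+2).$ Then a subsequence converges in
$H^2_{\operatorname{loc}}(r>R)$ to an outgoing solution.

The same holds for incoming solutions, with $\Im\ev<0$ in \textup{(i)}.
\end{lemma}

\begin{proof}
(i) For $0\le\vt\le\pi/2$ the form
$b(v)=e^{-2i\vt}\|\nabla v\|^2+\langle Wv,v\rangle$ satisfies
$-\Im b(v)\ge\Im\ev\,\|v\|^2,$ and hence $\|v\|_{H^1}^2\le C|b(v)|.$ Suppose
that $\tau(\vt)<\delta.$ Take $v=\chi e^Fu_\vt,$ where
$F=\delta\min(r,2T-r)$ and $\chi(r)$ is a cutoff which vanishes for
$r\le R_1$ and equals $1$ for large $r.$ Then $v\in H^1$ and the equation
gives $|b(v)|\le C\delta\|v\|^2_{H^1}+C',$ with constants independent of $T.$
Letting $T\to\infty,$ we find that for a small $\delta>0,$ independent of
$\vt,$
\[
\tau(\vt)<\delta\Longrightarrow\tau(\vt)\le-\delta.
\]
Since $\tau(0)\le0,$ it follows from \eqref{eq:tau} that $\tau\le-\delta$ on
$[0,\pi/2].$ We may therefore apply Green's formula in $r>R_1$:
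\[
e^{-2i\vt}\int_{r>R_1}|\nabla u_\vt|^2+\int_{r>R_1}W|u_\vt|^2
=-e^{-2i\vt}\int_{r=R_1}\pa_ru_\vt\,\overline{u_\vt}.
\]
The imaginary part gives \eqref{eq:out}.

(ii) By elliptic estimates $N_j(R_1,0)$ is bounded. By \eqref{eq:energy} and
\eqref{eq:out}, $u_{j,\pi/4}$ is bounded in $H^1(R_1<r<T)$ for each $T.$ By
\eqref{eq:energy} again, so is $u_j.$ Hence a subsequence converges in
$L^2_{\operatorname{loc}},$ and so in $H^2_{\operatorname{loc}}.$ The data in
\eqref{eq:wave} then converge in the energy norm, so the solutions do too,
and \eqref{eq:out} passes to the limit by Fatou's lemma. The incoming case
follows by complex conjugation.
\end{proof}

On the imaginary axis the allowed and forbidden directions are interchanged.
This leads to the uniqueness statement.

\begin{prop}\label{prop:both}
If $\ev>\kappa$ then an exterior solution which is both incoming and outgoing
vanishes.
\end{prop}

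\begin{proof}
By \eqref{eq:out}, $\tau(\vt)\le0$ for $0<|\vt|<\pi/2,$ and by \eqref{eq:tau}
this holds for $|\vt|\le\pi/2.$ Choose an open $U\subset Y$ on which
$W\le-c<0$ almost everywhere. Choose $k\in\CI(Y)$ equal to $1$ on a non-empty
open set $U',$ and equal to $-1$ outside a compact subset of $U.$ Let
$\chi_0\in\CI_c(U)$ equal $1$ near this compact set. The functions
$u_{\pm\pi/2}$ are annihilated by $\Delta-W.$ With $\chi(r)$ as above,
$F=\delta\min(rk,2T-r)$ and $v=\chi\chi_0e^Fu_{\pm\pi/2},$ integration by
parts gives
\[
\int|\nabla v|^2+(c-|\nabla F|^2)|v|^2\le C
\]
uniformly in $T,$ because $F=-\delta r$ on the support of $d\chi_0.$ For
small $\delta$ we conclude that $e^{\delta r}u_{\pm\pi/2}$ is in $H^1$ near
infinity over $U'.$

Let $\psi\in\CI_c(U')$ and $f(\zeta)=\int_Yu(\zeta,y)\psi(y)\,dh_0.$ In the
region $\Re\zeta\ge0,$ $|\zeta|\ge R_1,$ this function is holomorphic and, by
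\eqref{eq:energy}, of exponential type. It is $O(e^{-\delta|\zeta|})$ on the
imaginary axis. The Phragm\'en--Lindel\"of theorem, applied in each of the
two quadrants, gives
\[
|f(\zeta)|\le Ce^{C\Re\zeta-\delta|\Im\zeta|}.
\]
By Carlson's theorem \cite[\S5.8]{Titchmarsh}, a holomorphic function with
such a bound in a half-plane $\Re\zeta\ge R_1$ is zero. So $u=0$ over $U',$
and hence everywhere by unique continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
After increasing $R$ we may replace $\chi$ in \eqref{eq:lap} by the
characteristic function of the complement of $\{r>R\}.$

We first note a compactness property. Suppose that $(P-\ev_j)u_j=\chi f_j$ on
$X^\circ,$ where $\ev_j\to\ev,$ $f_j\to0$ in $L^2,$ the $u_j$ are outgoing,
and $\chi u_j$ is bounded in $L^2.$ Then a subsequence converges in
$L^2_{\operatorname{loc}}(X^\circ)$ to an outgoing solution of $(P-\ev)u=0.$
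This follows from Lemma~\ref{lem:out} and interior estimates if $u_j$ is
bounded in $L^2(r<R+2).$ If it were not, then dividing by this norm would
produce in the limit a non-zero solution with $\chi u=0,$ contrary to unique
continuation. The same holds for incoming solutions.

If \eqref{eq:lap} fails, there are $\ev_j\to\ev\in I$ with $\Im\ev_j>0$ and
$M_j=\|\chi R(\ev_j)\chi\|\to\infty.$ We may assume that
$T_j=M_j^{-1}\chi R(\ev_j)\chi$ converges weakly to an operator $T.$ By the
compactness property, $T_j\to T$ and $T_j^*\to T^*$ strongly. By the same
property, each element of the closure of the range of $T$ has the form
$\chi u,$ with $u$ an outgoing solution of $(P-\ev)u=0$ on $X^\circ.$ The
corresponding statement holds for $T^*$ and incoming solutions.

Choose unit vectors $f_j$ with $\|T_jf_j\|\ge\frac12.$ Along a subsequence
$T_jf_j\to v\ne0,$ and
$\|T^*v\|\ge\lim|\langle T_jf_j,v\rangle|=\|v\|^2.$ So $T\ne0.$ Since
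$\Im T\ge0,$ the null spaces of $T$ and $T^*$ coincide, and therefore so do
the closures of their ranges. By unique continuation there is then a non-zero
solution which is both incoming and outgoing. This contradicts
Proposition~\ref{prop:both} and proves \eqref{eq:lap}. Absolute continuity
follows from Stone's formula.

Finally, let $u$ be a square-integrable exterior solution with $\ev>\kappa.$
Choose $v\in H^2(X^\circ)$ equal to $u$ for large $r,$ and put $f=(P-\ev)v.$
Since $\ev$ is not an eigenvalue, $R(\ev\pm it)f\to v$ in $L^2$ as
$t\downarrow0.$ By Lemma~\ref{lem:out}, with a larger $R,$ $v$ is both
incoming and outgoing. So $u$ vanishes for large $r,$ and hence in $r>R.$
\end{proof}

\section{Exponential decay}\label{sec:exp}

From here to the end of \S\ref{sec:eikonal}, $g$ is any scattering metric,
$V\in\CI(X),$ $\ev\notin\Cv(V),$ and $u\ne0$ is a square-integrable solution
of $(P-\ev)u=0$ near infinity. The following is an adaptation of \cite{FH}.

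\begin{prop}\label{prop:exp}
We have $e^{\alpha r}u\in L^2$ for some $\alpha>0,$ but not for all $\alpha.$
\end{prop}

\begin{proof}
In this proof derivatives refer to $g.$ Let $\varrho=r(1-\ep V_0)$ and
$\sigma=\varrho^2/2.$ If $\ep\ge0$ is small and $R$ is large then
$\varrho\ge r/2$ and $\Hess\sigma\ge g/2$ in $r>R.$ Let $Q$ be the vector
field $\nabla\sigma$ and put $A=2Q+\Div Q.$ For an increasing function
$F=F(\varrho)$ we have $\nabla F=\gamma Q$ with $\gamma=F'/\varrho\ge0,$ and
\[
P_F=e^F(P-\ev)e^{-F}=\Delta+V-\ev-|\nabla F|^2+Q\gamma+\gamma A.
\]
For $v\in\CI_c(r>R)$ and real $f,$ integration by parts gives
$\Re\langle fv,Av\rangle=-\int(Qf)|v|^2$ and
$\Re\langle\Delta v,Av\rangle
=\int2\Hess\sigma(\nabla v,\nabla\bar v)-\frac12(\Delta^2\sigma)|v|^2.$
Dropping the term $\|\gamma^{1/2}Av\|^2,$ we obtain
\begin{equation}
\Re\langle P_Fv,Av\rangle\ge\|\nabla v\|^2+
\int\big(Q|\nabla F|^2-QV-Q^2\gamma-\tfrac12\Delta^2\sigma\big)|v|^2.
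\label{eq:virial}
\end{equation}
Here $\Delta^2\sigma=O(r^{-2})$ and
$-QV\ge\frac\ep2|\nabla_YW|^2-C/r.$

First fix $\ep>0$ and take $F=\alpha\varrho/(1+\delta\varrho),$ with
$0<\alpha,\delta\le1.$ Uniformly in $\delta,$ $Q|\nabla F|^2=O(\alpha^2)$ and
$Q^2\gamma=O(1/r).$ We also have
\[
\Re\langle P_Fv,Wv\rangle\ge\int(W^2-C\alpha^2-C/r)|v|^2-C\|\nabla v\|^2.
\]
Add a small multiple of this to \eqref{eq:virial}. As $\ev\notin\Cv(V),$
$W^2+|\nabla_YW|^2$ is positive on $Y.$ So for small $\alpha$ and large $R$
\[
\|v\|_{H^1}^2\le C\int|P_Fv|\,(r|\nabla v|+|v|).
\]
Apply this to $v=e^F\chi(r)\chi_1(r/T)u,$ where $\chi$ rises from $0$ to $1$
in $(R,R+1)$ and $\chi_1\in\CI_c(\bbR)$ equals $1$ near $0.$ Since $F$ is
bounded and $u\in H^1$ near infinity, the contribution of the derivatives of
$\chi_1$ tends to zero as $T\to\infty.$ That of the derivatives of $\chi$ is
bounded uniformly in $\delta.$ Letting $\delta\to0$ gives
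$e^{\alpha\varrho}u\in L^2.$

Now suppose that $e^{\alpha r}u\in L^2$ for all $\alpha.$ Take $\ep=0$ and
$F=\alpha(r-r^{1/2}),$ with $\alpha\ge1.$ Then
$Q|\nabla F|^2=\alpha^2(\frac12r^{-1/2}+O(1/r))$ and
$Q^2\gamma=O(\alpha/r).$ For large $R,$ independent of $\alpha,$
\eqref{eq:virial} applied to the same $v$ gives
\[
\int r^{-1/2}e^{2F}|\chi u|^2\le Ce^{2F(R+1)}.
\]
Letting $\alpha\to\infty$ shows that $u=0$ for $r>R+1.$ This contradicts
unique continuation.
\end{proof}

\section{Decay profile}\label{sec:profile}

From now on gradients and Hessians on $\cC$ refer to $g_0.$ Put
$u_\hbar(r,y)=u(r/\hbar,y).$ On each compact subset of $\cC$ this is defined
for small $\hbar>0.$ It solves $P_\hbar u_\hbar=0$ there, where $P_\hbar$ is
a second order semiclassical differential operator with principal symbol
$|\xi|^2+W.$

\begin{Def}
The \emph{decay profile} of $u$ is
\[
\Phi(z)=\sup_{U\ni z}\ \liminf_{\hbar\to0}
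\big(-\hbar\log\|u_\hbar\|_{L^2(U)}\big),\qquad z\in\cC,
\]
the supremum being over relatively compact open neighbourhoods of $z.$
\end{Def}

This function is lower semicontinuous and homogeneous of degree one. If
$\phi$ is continuous and $\phi<\Phi$ on a compact set, then by a covering
argument and interior elliptic estimates
\begin{equation}
\|e^{\phi/\hbar}u_\hbar\|+\|e^{\phi/\hbar}\nabla u_\hbar\|
=O(e^{-\delta/\hbar})\quad\text{for some }\delta>0,
\label{eq:small}
\end{equation}
the norms being taken over that set. So Proposition~\ref{prop:exp} gives
\begin{equation}
\Phi(r,y)=r\,a(y),\qquad a:Y\longrightarrow(0,\infty],\qquad
0<\min a<\infty.
\label{eq:a}
\end{equation}

For a smooth real function $\phi$ set
\begin{equation}
e_\phi=|\nabla\phi|^2-W,\qquad
\beta_\phi(\xi)=\nabla\phi\cdot\nabla e_\phi+2\Hess\phi(\xi,\xi).
\label{eq:bracket}
\end{equation}

\begin{Def}
We call $\phi$ a \emph{Carleman weight} at $z$ if $\beta_\phi(\xi)>0$ for
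every $\xi\in T_z\cC$ with $\xi\perp\nabla\phi$ and $|\xi|^2=e_\phi.$
\end{Def}

This is an open condition on the 2-jet of $\phi.$ It is void where
$e_\phi<0,$ and where $e_\phi=0$ it says that
$\nabla\phi\cdot\nabla e_\phi>0.$ Apart from \eqref{eq:a}, the following is
all that we shall use about $\Phi.$

\begin{prop}\label{prop:super}
If $\Phi-\phi$ has a finite local minimum at $z_0,$ then $\phi$ is not a
Carleman weight at $z_0.$
\end{prop}

\begin{proof}
The operator $e^{\phi/\hbar}P_\hbar e^{-\phi/\hbar}$ has principal symbol
$|\xi|^2-e_\phi+2i\xi\cdot\nabla\phi.$ The Poisson bracket of its real and
imaginary parts is $2\beta_\phi(\xi).$ So if $\phi$ is a Carleman weight at
$z_0,$ this bracket is positive at the zeros of the symbol over $z_0.$ Under
this condition Carleman's estimate
(\cite[\S28.2]{Hormander}, \cite[\S7.2]{Zworski}) states that
\[
\hbar^{1/2}\|e^{\phi/\hbar}v\|\le C\|e^{\phi/\hbar}P_\hbar v\|
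\]
for small $\hbar$ and all smooth $v$ supported near $z_0.$ Adding a constant
to $\phi$ and subtracting a small multiple of $\dist(z,z_0)^2,$ we may assume
that $\Phi\ge\phi$ near $z_0,$ with equality only at $z_0.$ Take
$v=\chi u_\hbar,$ with $\chi=1$ near $z_0.$ The right side is exponentially
small by \eqref{eq:small}. Hence $\Phi(z_0)>\phi(z_0),$ a contradiction.
\end{proof}

\section{Comparison principle}\label{sec:comparison}

Let $d$ be the distance of the Agmon metric in $\{W>0\}\subset\cC.$ A
\emph{small ball} is a closed $d$-ball whose radius is less than half the
injectivity radius at its centre.

\begin{Def}
A point of $\{W>0\}$ is \emph{regular} if it has a neighbourhood in which
$\Phi$ is finite and $|\Phi(z)-\Phi(z')|\le d(z,z').$ The set of all other
points of $\cC$ is denoted $G.$
\end{Def}

The set $G$ is closed and invariant under dilation. We identify such sets
with subsets of $Y.$ Comparing $\Phi$ at nearby points of a radial line shows
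that
\begin{equation}
a\text{ is continuous and }a^2\le W\text{ on }Y\setminus G.
\label{eq:reg}
\end{equation}
Our aim is to show that $G$ is empty. The first step is a form of Hopf's
lemma.

\begin{lemma}\label{lem:cone}
Let $D$ be a small ball with centre $z_0$ and let $F=\Phi+d(\cdot,z_0).$ Then
$F$ attains its minimum over $D$ on $\pa D.$ If the minimum is finite and is
also attained at an interior point, then it equals $\Phi(z_0).$
\end{lemma}

\begin{proof}
Write $d=d(\cdot,z_0),$ so that $|\nabla d|^2=W.$ We may assume that the
minimum $m$ is finite. For $0<\delta<1$ the smooth function
$\phi=-(1-\delta)(d^2+\delta)^{1/2}$ has $e_\phi<0.$ By
Proposition~\ref{prop:super}, $\Phi-\phi$ attains its minimum on $\pa D.$
Letting $\delta\to0$ proves the first statement.

Suppose that $\Phi(z_0)>m.$ Then $F\ge m+\delta$ on $\{d\le t_0\}$ for some
$\delta,t_0>0.$ Let $t_1$ be the radius of $D,$ and on $t_0\le d\le t_1$ put
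\[
\phi=m-d+\ep(e^{-Md}-e^{-Mt_1}),\qquad 0<\ep\le\min(\delta,1/M).
\]
With $b=\ep Me^{-Md}$ we have $\nabla\phi=-(1+b)\nabla d$ and
$e_\phi=(2b+b^2)W>0.$ Hence $\nabla\phi\cdot\nabla e_\phi\ge(MW-C)e_\phi.$
Also $\Hess\phi(\xi,\xi)\ge-C|\xi|^2$ for $\xi\perp\nabla d,$ with $C$
independent of $M.$ So $\phi$ is a Carleman weight when $M$ is large. Since
$\Phi\ge\phi$ on both boundary spheres, Proposition~\ref{prop:super} gives
$\Phi\ge\phi$ between them. Thus $F>m$ throughout the interior of $D.$
\end{proof}

Next we show that $G$ propagates in the direction in which $\Phi$ decreases.

\begin{lemma}\label{lem:prop}
Let $z_0\in G,$ with $W(z_0)>0$ and $\Phi(z_0)<\infty,$ and let $D$ be a
small ball with centre $z_0.$ Then there is $z\in G\cap\pa D$ with
$\Phi(z)+d(z,z_0)\le\Phi(z_0).$
\end{lemma}

\begin{proof}
Suppose not, and let $t$ be the radius of $D.$ By lower semicontinuity there
is a small $\delta>0$ such that
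\begin{equation}
z\in G,\ |d(z,z_0)-t|\le2\delta\ \Longrightarrow\
\Phi(z)+d(z,z_0)>\Phi(z_0)+2\delta.
\label{eq:shell}
\end{equation}
Let $d(z_1,z_0)<\delta,$ let $D_1$ be the ball of radius $t$ about $z_1,$ and
put $F=\Phi+d(\cdot,z_1).$ The minimum of $F$ on $D_1$ is less than
$\Phi(z_0)+\delta,$ and it is attained on $\pa D_1.$ From a minimizing point
on $\pa D_1,$ follow the geodesic towards $z_1$ for a distance $\delta.$ Near
regular points $F$ does not increase along it. By lower semicontinuity, $F$
would still be minimal at a first point in $G,$ and \eqref{eq:shell} excludes
this. So the minimum is attained in the interior of $D_1,$ and by
Lemma~\ref{lem:cone} it equals $\Phi(z_1).$ Thus $\Phi(z_1)$ is finite and
$\Phi(z_1)\le\Phi(z)+d(z,z_1)$ for all $z_1,z$ near $z_0.$ This means that
$z_0$ is regular, a contradiction.
\end{proof}

In the following comparison principle, the inequality $\Phi\ge\phi$ is
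required only on $G.$

\begin{prop}\label{prop:comp}
Let $\phi$ be a Carleman weight at each point of an open set
$\Omega\subset\{W>0\},$ and suppose that $\Phi\ge\phi$ on $G\cap\Omega.$ Put
\[
\cF=\{z\in\Omega;\ \Phi(z)<\phi(z),\ e_\phi(z)>0\}.
\]
\begin{enumerate}
\item An integral curve of $\nabla\phi$ which starts in $\cF$ remains in
$\cF,$ in forward time, as long as it remains in $\Omega.$
\item If $\Phi=\phi$ at some point of $G\cap\Omega,$ then $\cF\ne\emptyset.$
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\nabla\phi\cdot\nabla e_\phi>0$ where $e_\phi=0,$ the function
$e_\phi$ stays positive along the curve. As long as $\Phi<\phi$ the curve is
in the regular set, where the derivative of $\Phi-\phi$ along it is at most
$|\nabla\phi|W^{1/2}-|\nabla\phi|^2<0.$ By lower semicontinuity, $\Phi-\phi$
therefore never exceeds its initial value.

(2) Let $z_0$ be such a point. Suppose that $e_\phi(z_0)\le0.$ Along a
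geodesic $z(t)$ from $z_0,$ of unit speed for $d,$ the derivative of
$\phi(z(t))+t$ is $1+\nabla\phi\cdot\dot z.$ At $t=0$ this is positive,
unless $e_\phi(z_0)=0$ and $\dot z(0)$ has the direction of $-\nabla\phi.$
For initial directions near that one, $e_\phi(z(t))<0$ for small $t>0,$
because $\nabla\phi\cdot\nabla e_\phi>0.$ So the derivative is again
positive. By compactness of the set of directions,
$\phi+d(\cdot,z_0)>\phi(z_0)$ on every sufficiently small sphere about $z_0.$
This contradicts Lemma~\ref{lem:prop}.

Hence $e_\phi(z_0)>0.$ By Proposition~\ref{prop:super} there are points
arbitrarily close to $z_0$ at which $\Phi<\phi,$ and these lie in $\cF.$
\end{proof}

\section{Weights at the lowest level}\label{sec:weights}

In this section we suppose that $G\ne\emptyset$ and examine the level
$c=\min_Ga.$ It is positive by \eqref{eq:a}. It is also finite. Indeed, if
$G=Y$ this is \eqref{eq:a}. Otherwise $G$ has a boundary point, since $Y$ is
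connected, and there $a^2\le W$ by \eqref{eq:reg} and lower semicontinuity.
Replacing $(\Phi,W)$ by $(\Phi/c,W/c^2)$ preserves
Proposition~\ref{prop:super}, the set $G$ and tameness. So we assume that
\begin{equation}
\min_Ga=1.
\label{eq:norm}
\end{equation}
Put
\begin{equation}
K=\{y;\ W=1,\ a\le1\},\qquad B=\{y;\ W\le1,\ a>1\}.
\label{eq:KB}
\end{equation}
Then $K$ is compact, and $B\subset G$ by \eqref{eq:reg}. The set $\{a<1\}$
does not meet $G,$ so it is open.

\begin{lemma}\label{lem:level}
There is no point at which $a=1$ and $W<1.$ Every point of $G$ at which $a=1$
belongs to $K.$
\end{lemma}

\begin{proof}
For $\phi=r$ we have $e_\phi=1-W$ and $\beta_\phi(\xi)=2|\xi|^2/r$ when
$\xi\perp\nabla r.$ So $r$ is a Carleman weight wherever $W\ne1.$ If $a=1>W$
at some point, then $a^2>W$ nearby. The nearby points are then in $G,$ so
$\Phi-r$ has a local minimum, contrary to Proposition~\ref{prop:super}. A
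point of $G$ with $a=1<W$ is excluded by Proposition~\ref{prop:comp}(2), with
$\phi=r$ and $\Omega=\{W>1\}.$
\end{proof}

The weight $r$ degenerates on $K.$ We replace it there by weights whose
transversal Hessian is about half that of $r.$ The first of these is
homogeneous.

\begin{prop}\label{prop:sep}
The set $K$ does not meet the closure of $B.$
\end{prop}

\begin{proof}
Suppose that $y_1\in K\cap\overline B.$ Then $y_1\in G$ and $a(y_1)=1.$ We
first find points $\omega\in B,$ at arbitrarily small distances $\rho>0$ from
$y_1,$ such that
\begin{equation}
|\nabla_YW(\omega)|\le\frac{2m}\rho+\frac14\min(m^{1/2},\rho),\qquad
m=1-W(\omega)\ge0.
\label{eq:select}
\end{equation}
If critical points belonging to $B$ accumulate at $y_1,$ they will do. So
assume that $\nabla_YW\ne0$ on $B$ near $y_1.$ By Lemma~\ref{lem:level}, the
set $\{W<1\}$ is the disjoint union of its open subsets $\{a>1\}$ and
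$\{a<1\}.$ Hence the function equal to $1-W$ on $B,$ and to $0$ elsewhere, is
Lipschitz, and it is smooth where it is positive. Let $M(\rho)$ be its
maximum on the closed ball of radius $\rho$ about $y_1.$ Since $\{a>1\}$ is
open and $B$ has no critical points near $y_1,$ $M(\rho)$ is positive and is
attained at a point $\omega$ at distance exactly $\rho.$ The function $M$ is
Lipschitz, and $|\nabla_YW(\omega)|\le M'(\rho)$ wherever the derivative
exists. If \eqref{eq:select} failed for all small $\rho,$ then $k=M/\rho^2$
would satisfy $\rho k'>\frac14\min(k^{1/2},1)$ almost everywhere. This is
impossible for a positive function, since $\int_0d\rho/\rho$ diverges and
$\int_0k^{-1/2}dk$ converges.

Fix such an $\omega$ with $\rho$ small, and note that $m\le C\rho.$ Let
$t=\dist(\cdot,\omega)$ on $Y.$ Let $b$ be the minimum of $a+t^2/4$ on $G,$
attained at a point where $t=t_0.$ Then
\[
1+t_0^2/4\le b\le1+\rho^2/4,
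\]
so $t_0\le\rho.$ Also $b>1,$ because $a(\omega)>1.$ Put $q=b^2-1,$ so that
$q>0$ and $q\ge t_0^2/2.$ The function
\[
\phi=r(b-t^2/4)
\]
satisfies $\phi\le\Phi$ on $G,$ with equality at a point where $t=t_0.$ We
claim that it is a Carleman weight in $t\le t_0.$

By homogeneity we may work at $r=1.$ Along a geodesic of $Y$ from $\omega,$
\[
e_\phi=e(t)=(b-t^2/4)^2+t^2/4-W,\qquad e(0)=m+q,\qquad
|e'(0)|\le|\nabla_YW(\omega)|.
\]
By \eqref{eq:select}, $e\le C(m+q)$ for $t\le t_0.$ The Hessian of a function
$rf(y)$ at $r=1$ annihilates $\pa_r$ and equals $f''+fh_0$ on $TY.$ Here
$f''+fh_0=(\frac12+O(\rho^2))h_0,$ and $\nabla\phi$ makes an angle $O(\rho)$
with $\pa_r.$ So where $e\ge0,$ Taylor's formula gives
\begin{equation}
\begin{aligned}
\beta_\phi(\xi)&\ge-\tfrac t2e'(t)+(1-C\rho^2)e(t)\\
&\ge m+q-\tfrac t2|\nabla_YW(\omega)|-C\rho q-C\rho^2m.
\end{aligned}
\label{eq:round}
\end{equation}
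The point is that the quadratic terms of $e$ cancel, whatever $W''$ may be;
the cubic remainder is $O(t^3)=O(\rho q).$

If $t\le\rho/2,$ then \eqref{eq:select} gives
$\frac t2|\nabla_YW(\omega)|\le\frac12m+\frac18tm^{1/2}\le\frac9{16}(m+q).$
If $t\ge\rho/2,$ it gives
$\frac t2|\nabla_YW(\omega)|\le m+\frac14t^2\le m+\frac12q,$ and in this case
$\rho^2m\le C\rho q.$ In both cases \eqref{eq:round} is positive when $\rho$
is small. This proves the claim.

Apply Proposition~\ref{prop:comp}, taking for $\Omega$ the cone over a ball
about $\omega$ of radius slightly greater than $t_0.$ The set $\cF$ is not
empty. Along a forward integral curve of $\nabla\phi$ the function $t$
decreases to $0.$ So there are regular directions converging to $\omega.$ By
\eqref{eq:reg} and lower semicontinuity, $a(\omega)^2\le W(\omega)\le1.$ This
contradicts $\omega\in B.$
\end{proof}

The second weight follows a backward ray. It shows that if $\Phi$ exceeded
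$r\nu$ on the ray, then the difference, relative to $r,$ would grow towards
the tip until it forced $a>1$ at a point of $K.$

\begin{prop}\label{prop:ray}
There is $\ep>0$ with the following property. Suppose that a backward ray
satisfies $1\le\nu\le1+\ep$ and $\dist(y,K)\le\ep$ for all $t\le0,$ and that
$W''\ge0$ on its limit set. Then $\Phi\le r\nu$ at some point of the ray.
\end{prop}

\begin{proof}
We take $\ep=\rho^4$ with $\rho$ small. All constants below depend only on
$W$ and $h_0.$ Parameterize the ray by $s=\log r.$ Near it use coordinates
$(s,w),$ where $w\in\bbR^{n-1}$ are normal coordinates on $Y$ centred at
$y(s),$ taken with respect to a parallel frame. By \eqref{eq:flow}, $\mu$ and
all $s$-derivatives of $y,\nu,\mu$ tend to zero as $s\to-\infty.$ Choose
$s_0$ so negative that, for $s\le s_0+3,$ $\mu$ and these derivatives up to
order five are at most $\rho^4,$ and $W''(y(s))\ge-\rho.$ Let $z_0$ be the
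point of the ray with $s=s_0,$ and suppose that $\Phi>r\nu$ at $z_0.$

We begin with the function
\[
\phi_0=r\big(\nu(s)+\mu(s)\cdot w-\tfrac14|w|^2\big),\qquad
|w|\le\rho,\quad s\le s_0+3.
\]
Since $d\nu/ds=\mu\cdot dy/ds,$ its differential on the ray is the covector
$\eta=\nu\,dr+r\mu$ of the ray. So $\nabla\phi_0$ is tangent to the ray, and
by Hamilton's equations $e_0=e_{\phi_0}$ vanishes to second order at $w=0.$
With errors $O(\rho^4)$ in $C^3,$ we have
\[
r\pa_r\simeq\pa_s,\qquad \pa_r\phi_0\simeq\nu-\tfrac14|w|^2,\qquad
e_0\simeq(\nu-\tfrac14|w|^2)^2+\tfrac14|w|^2-W.
\]
It follows that
\begin{equation}
\begin{gathered}
e_0=-\tfrac14|w|^2-\tfrac12W''(w,w)+O(\rho|w|^2)\le-\tfrac15|w|^2,\\
\pa_se_0=O(\rho|w|^2),\qquad w\cdot\pa_we_0=2e_0+O(\rho|w|^2),\\
r\nabla\phi_0=(1+O(\rho))\pa_s-(\tfrac12w+O(\rho|w|))\cdot\pa_w.
\end{gathered}
\label{eq:e0}
\end{equation}

Next we add a function of $r.$ Let $s_-<s_0-3$ and $0<\delta<1.$ Choose a
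smooth non-increasing function $l$ on $[s_-,s_0+3]$ with
\[
l=\rho^3e^{-(s-s_-)/2}\ \text{ for }s\le s_0,\qquad
l<0\ \text{ for }s>s_0+\delta,\qquad
l=-\rho^3\ \text{ for }s\ge s_0+1.
\]
Let $k$ solve $k'+k=l$ with $k(s_-)=-\rho^3.$ Then $|k|\le\rho^3$ and
$k(s_0+3)\le-\rho^3/2,$ and $k=2l-3\rho^3e^{-(s-s_-)}$ for $s\le s_0.$ Put
\[
\phi=\phi_0+rk(s)\quad\text{on}\quad T=\{s_-\le s\le s_0+3,\ |w|\le\rho\}.
\]
Thus $\nabla\phi=\nabla\phi_0+l\pa_r$ and
\begin{equation}
e_\phi=e_0+l(2\pa_r\phi_0+l)=e_0+(2+O(\rho))l.
\label{eq:ephi}
\end{equation}
Let $S$ be the compact set $\{z\in T;\ s\ge s_0,\ e_\phi\ge0\}.$ The function
$\phi$ has the following four properties.

\smallskip
(a) \emph{On $\pa T$ we have $\phi<r,$ and where $|w|=\rho$ we have
$e_\phi<0.$} Indeed $\phi/r\le1+2\rho^4-\frac14|w|^2+k,$ and the second
statement follows from \eqref{eq:e0} and \eqref{eq:ephi}.

\smallskip
(b) \emph{At some interior point of $T$ with $s<s_0$ we have $\Phi<\phi$ and
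$e_\phi>0.$} At $s=s_-+\log9$ we have $k=l=\rho^3/3.$ This cross-section
contains a point over $K$ with $|w|\le\rho^4.$ There $\Phi\le r<\phi$ and
$e_\phi\ge l-C\rho^8>0.$

\smallskip
(c) \emph{On $T\setminus S$ the function $\phi$ is a Carleman weight.} We
need only consider points with $s<s_0$ and $e_\phi\ge0.$ There $l'=-l/2$ and
$|w|^2\le Cl.$ So \eqref{eq:e0} and \eqref{eq:ephi} give
\[
r\nabla\phi\cdot\nabla e_\phi=-e_0+2l'+O(\rho l)=-e_0-l+O(\rho l).
\]
As in the previous proof, $2r\Hess\phi(\xi,\xi)\ge(1-C\rho)|\xi|^2$ for
$\xi\perp\nabla\phi.$ Taking $|\xi|^2=e_\phi$ and adding, we get
$r\beta_\phi(\xi)\ge l-C\rho l>0.$

\smallskip
(d) \emph{If $s_-$ is sufficiently negative and $\delta$ sufficiently small,
then $\Phi>\phi$ on $S.$} As $s_-\to-\infty$ and $\delta\to0,$ the set $S$
shrinks to $z_0$ and $k\to0$ on it. So this follows from
$\Phi(z_0)>\phi_0(z_0)$ and lower semicontinuity.

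\smallskip
Let $m$ be the smaller of $0$ and $\inf_{G\cap T}(\Phi-\phi).$ Apply
Proposition~\ref{prop:comp} to $\phi+m$ on $\Omega=T^\circ\setminus S.$ If
$m=0$ then $\cF\ne\emptyset$ by (b). If $m<0$ then the infimum is attained in
$\Omega,$ by (a), (d) and \eqref{eq:norm}, so again $\cF\ne\emptyset.$ Follow
the integral curve of $\nabla\phi$ from a point of $\cF.$ Along it $s$
increases and $e_\phi>0,$ so by (a) it cannot reach $|w|=\rho.$ It therefore
arrives at $S.$ At the point of arrival $\Phi\le\phi+m\le\phi,$ by lower
semicontinuity. This contradicts (d).
\end{proof}

\section{The eikonal equation}\label{sec:eikonal}

\begin{thm}\label{thm:empty}
If $V_0$ is tame then $G$ is empty.
\end{thm}

\begin{proof}
Suppose not, and normalize as in \eqref{eq:norm}. Choose $y_1\in G$ with
$a(y_1)=1.$ By Lemma~\ref{lem:level}, $y_1\in K.$ By
Proposition~\ref{prop:sep} there is $\delta>0$ such that
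$O=\{\dist(\cdot,K)<\delta\}$ does not meet $B$ and $W>\frac12$ on $O.$ With
Lemma~\ref{lem:level} this gives
\begin{equation}
O\cap\{W=1\}=K,\qquad W\ge1\text{ on }O\cap\{a\ge1\}.
\label{eq:O}
\end{equation}
Let $d_O$ be the Agmon distance defined by curves in the cone over $O,$ and
put
\[
\Psi(z)=\inf_{z'}\big(\Phi(z')+d_O(z',z)\big).
\]
This function is finite, homogeneous of degree one, and $1$-Lipschitz for
$d_O.$ We shall show that $\Phi=\Psi$ near the direction $y_1.$ Then $y_1$ is
regular, which is the desired contradiction.

The function $\min(\Phi,r)$ is continuous, by \eqref{eq:reg} and lower
semicontinuity. On the open set $\{a<1\},$ which consists of regular points,
it equals $\Phi.$ Elsewhere over $O$ it equals $r,$ and there
$|\nabla r|^2\le W$ by \eqref{eq:O}. So along any smooth curve it is
Lipschitz, with derivative bounded almost everywhere by the Agmon speed.
Hence it is $1$-Lipschitz for $d_O,$ and
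\begin{equation}
\min(\Phi,r)\le\Psi\le\Phi.
\label{eq:squeeze}
\end{equation}

If $D$ is a small ball over $O$ with centre $z,$ then
$\Psi(z)=\min_{\pa D}(\Psi+d(\cdot,z)).$ Indeed, a curve to $z$ from
$z'\notin D$ crosses $\pa D,$ and the points $z'\in D$ are dealt with by the
first part of Lemma~\ref{lem:cone}. So each $z$ is the end point of a
geodesic along which $\Psi$ increases at unit rate with respect to $d.$ We
repeat this at its initial point. The joined curve is minimizing, so it is
again a geodesic. In this way we obtain a solution of \eqref{eq:flow}, ending
at $z$ when $t=0,$ which has the same property for as long, in backward time,
as it stays over $O.$ Near an interior point of it, $\Psi$ lies between the
smooth functions $\Psi(z_+)-d(\cdot,z_+)$ and $\Psi(z_-)+d(z_-,\cdot),$ where
$z_\pm$ are nearby points of the geodesic on either side. Hence $d\Psi=\eta$
there, and Euler's identity gives
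\begin{equation}
\Psi=r\nu\quad\text{along the geodesic.}
\label{eq:euler}
\end{equation}

Now let $z=(1,y_0),$ where $y_0$ is close to $y_1$ and lies outside the null
set of Proposition~\ref{prop:generic}. We claim that $\Phi=\Psi$ at some
point of this geodesic. If $\nu<1$ somewhere on it, this follows from
\eqref{eq:squeeze} and \eqref{eq:euler}. Otherwise $1\le\nu\le\Psi(z)$ on it,
and $\Psi(z)\to1$ as $y_0\to y_1.$ Let $\ep<\delta$ be as in
Proposition~\ref{prop:ray}. If $y_0$ is close enough to $y_1,$ the geodesic
stays within distance $\ep$ of $K.$ For otherwise there are such geodesics,
with $y_0\to y_1,$ which first reach distance $\ep$ from $K$ at times $t_j$
bounded away from $0.$ Since $\int_{t_j}^0|\mu|^2dt\le\Psi(z)-1\to0$ and
$\dot\mu$ is bounded, we have $\mu(t_j)\to0,$ and so $W(y(t_j))\to1.$ This
contradicts \eqref{eq:O}. The geodesic is therefore a backward ray, to which
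Propositions~\ref{prop:generic} and \ref{prop:ray} apply. With
\eqref{eq:squeeze} and \eqref{eq:euler} this proves the claim.

Finally, the equality $\Phi=\Psi$ propagates forward along the geodesic. The
set where it holds is closed, by lower semicontinuity. Suppose that it holds
at $z',$ and let $z''$ lie slightly further on. Take a small ball about $z''$
with $z'$ in its interior. On this ball
\[
\Phi+d(\cdot,z'')\ge\Psi+d(\cdot,z'')\ge\Psi(z''),
\]
with equality at $z'.$ The second part of Lemma~\ref{lem:cone} gives
$\Phi(z'')=\Psi(z'').$ Hence $\Phi(z)=\Psi(z).$ This holds for a dense set of
$y_0$ near $y_1.$ By lower semicontinuity and \eqref{eq:squeeze} it holds for
all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
If $\ev>\kappa$ then $W<0$ somewhere, and such points belong to $G$ by
definition. So by Theorem~\ref{thm:empty} there is no solution $u\ne0.$ An
eigenfunction which vanishes near infinity is zero, by unique continuation.
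\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By Theorem~\ref{thm:empty}, $\Phi$ is $1$-Lipschitz for $d.$ It tends to $0$
at the tip, so $a\le a_\ev.$ For the converse, start from any $z_0$ and apply
Lemma~\ref{lem:cone} repeatedly. For a small fixed $\delta$ this gives points
$z_j$ with
\[
d(z_{j+1},z_j)=\delta\,r(z_j)\le\Phi(z_j)-\Phi(z_{j+1}).
\]
Thus $r(z_j)\to0,$ and $z_0$ is joined to the tip by a curve of length at
most $\Phi(z_0).$ Hence $a=a_\ev.$ If $\alpha<\inf_Ua_\ev,$ then summing
\eqref{eq:small} over dyadic $\hbar$ shows that $e^{\alpha r}u$ is
square-integrable over $U.$ Conversely, this integrability implies
$a\ge\alpha$ on $U.$
\end{proof}

\section{Inverse problem}\label{sec:inverse}

We use the following facts from \cite[\S3]{HMV1}; see also \cite{HMV2}.
Suppose that $\ev\notin\Cv(V)$ is not an eigenvalue, which by
Theorem~\ref{thm:sym} is now automatic for $\ev>\kappa.$ The limits
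$R(\ev\pm i0)$ exist as maps from $x^{1/2+\delta}L^2$ to
$x^{-1/2-\delta}L^2,$ for $\delta>0.$ For $f$ in the Schwartz space $\cS,$
the function $R(\ev\pm i0)f$ is the only tempered solution of $(P-\ev)v=f$
whose scattering wavefront set lies in the outgoing, respectively incoming,
region. These regions are disjoint, so if $R(\ev+i0)f=R(\ev-i0)f$ then this
function is in $\cS.$ The space of smooth eigenfunctions is
\[
E^\infty(\ev)=[R(\ev+i0)-R(\ev-i0)]\cS.
\]
The scattering matrix $S(\ev)$ sends the class of $-R(\ev-i0)f$ modulo $\cS$
to that of $R(\ev+i0)f.$ By the uniqueness just stated, its domain and range
do not change when $V$ is altered on a compact set.

Given Theorem~\ref{thm:sym}, the reduction to a problem in a ball is the
standard one.

\begin{proof}[Proof of Corollary~\ref{cor:inverse}]
Let $D$ be an open Euclidean ball containing the support of $V_1-V_2.$ Let
$H_j$ be the space of solutions of $(P_j-\ev)w=0$ in $L^2(D).$ Given
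$u_1\in E_1^\infty(\ev),$ the equality of the scattering matrices provides
$u_2\in E_2^\infty(\ev)$ with $u_1-u_2\in\cS.$ By Theorem~\ref{thm:sym} and
unique continuation, $u_1-u_2$ vanishes outside $D.$ Since
$(P_2-\ev)(u_1-u_2)=(V_2-V_1)u_1,$ it follows that
\begin{equation}
\int_D(V_1-V_2)u_1w_2=0\quad\text{for all }w_2\in H_2.
\label{eq:orth}
\end{equation}

The restrictions of the functions $u_1$ are dense in $H_1.$ To see this, let
$f\in L^2(D)$ be orthogonal to them, so that $R_1(\ev+i0)f=R_1(\ev-i0)f.$
Call this function $v.$ Using a parametrix, write $f=(P_1-\ev)v_0+f_0$ with
$v_0\in H^2$ compactly supported and $f_0\in\CI_c.$ Then
$v-v_0=R_1(\ev\pm i0)f_0$ for both signs, so $v-v_0\in\cS.$ By
Theorem~\ref{thm:sym}, $v$ vanishes outside $D.$ Hence $v\in H^2_0(D),$ and
$f=(P_1-\ev)v$ is orthogonal to $H_1.$

Thus \eqref{eq:orth} holds with any element of $H_1$ in place of $u_1.$ If
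$V_1-V_2$ is orthogonal to all products of solutions of the two equations in
$D,$ then it is zero. This is the theorem of Sylvester and Uhlmann \cite{SU}
for $n\ge3,$ and of Bukhgeim \cite{Bukhgeim} for $n=2.$
\end{proof}

\end{document}
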